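\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\allowdisplaybreaks
\title{\bfseries Infinitely many deformation classes\\ of complex structures on \(\CP^6\)}
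\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}
\begin{abstract}
The smooth manifold \(\CP^6\) carries infinitely many complex structures that have the same Chern classes and are pairwise not deformation equivalent. They are Hilbert squares of complex six-spheres constructed by Viaclovsky, and their smooth type is given by a theorem of Liu, Xia and Xu. We determine the whole deformation class of each one. It is a two-parameter family, and almost every member of it is not a Hilbert square. The main step is to prove that this family of non-K\"ahler manifolds is closed under smooth limits.
\end{abstract}

\section{Deformations of the Hilbert square}\label{sec:main}
\begin{theorem}\label{thm:main}
Let \(m_0,m_1\) be coprime positive integers with \(3\mid m_0\), \(4\mid m_1\) and
\[
 \kappa=\frac1{12}-\frac1{m_0}-\frac1{m_1}>0.
\]
Let \(M\) be one of Viaclovsky's complex six-spheres with multiple fibers of multiplicities \(m_0,m_1\), and let \(H=M^{[2]}\). There is a holomorphic family \((H_A)_{A\in\cD}\) over a domain \(\cD\subset\C^2\), with \(H_0=H\), such that every complex manifold deformation equivalent to \(H\) is biholomorphic to some \(H_A\). For all \(A\in\cD\) and all positive multiples \(m\) of \(m_0m_1\),
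\begin{equation}\label{eq:plurigenera}
 h^0(H_A,K_{H_A}^m)=\binom{\kappa m+2}{2}.
\end{equation}
In particular, smooth \(\CP^6\) has infinitely many deformation classes of complex structures with the same Chern classes.
\end{theorem}

Liu, Xia and Xu \cite[Theorem~1.1]{lxx} proved that the Hilbert square of any complex threefold diffeomorphic to \(S^6\), together with its exceptional divisor, is diffeomorphic to the pair \((\CP^6,Q^5)\). Its first Chern class \(h\) generates the second cohomology, and its total Chern class is
\[
 1+h-3h^2-7h^3-h^4+3h^5+7h^6
\]
whatever the threefold \cite[\S5.1]{lxx}. This gives a second deformation class on \(\CP^6\). The same paper separates infinitely many biholomorphism classes by \(h^{0,1}\), a number that can jump in a family. The first complex six-spheres were constructed by Alp\"oge with Claude \cite{alpoge}. We use Engel's description of them \cite{engel} and Viaclovsky's variants with higher multiplicities \cite{viaclovsky}.

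Whole deformation classes have been determined for standard projective space by Siu \cite{siu}, and for tori and certain torus bundles by Catanese \cite{catanese}. Iitaka \cite{iitaka} proved that the plurigenera of surfaces are deformation invariants, but Nakamura \cite{nakamura} showed that this fails for non-K\"ahler threefolds. Computing the plurigenera of \(H\) alone would therefore prove nothing about its deformation class. Nor does the problem reduce to one about \(M\). A Hilbert square has extra infinitesimal deformations \(H^1(\cO_M)\otimes H^0(TM)\), as in the work of Fantechi \cite{fantechi} and Belmans--Fu--Raedschelders \cite{bfr}, and its exceptional divisor might degenerate in a limit. We know of no earlier proof that \(\CP^6\) has more than two deformation classes.

The family \((H_A)\) is constructed in Section~\ref{sec:family}, where we also prove \eqref{eq:plurigenera}. Section~\ref{sec:open} shows that it contains all small deformations of its members. Section~\ref{sec:closed} shows that it contains all their limits.

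\subsection{The distinguishing invariant}
Two compact complex manifolds are deformation equivalent if they are joined by a finite chain of smooth proper holomorphic families over connected complex spaces. By Kuranishi's theorem \cite{kuranishi}, the deformation class is locally constant on the space of complex structures of a closed manifold. Theorem~\ref{thm:main} thus implies that the moduli space of complex structures on \(\CP^6\) has infinitely many connected components.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a family over a disk, the set of parameters whose fiber is isomorphic to some \(H_A\) is open by Theorem~\ref{thm:open} and closed by Theorem~\ref{thm:closed}. Any two points of a connected complex space are joined by a chain of holomorphic disks, as one sees by resolving its irreducible components. Hence the \(H_A\) exhaust the deformation class of \(H\).

By \eqref{eq:plurigenera}, this class determines \(\kappa\). The fraction \(\frac1{12}-\kappa=(m_0+m_1)/m_0m_1\) is in lowest terms, so the class determines \(m_0\) and \(m_1\). The pairs \((3^r,4^r)\), \(r\ge3\), all have \(\kappa>0\). The smooth type and the Chern classes are those quoted above from \cite{lxx}.
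\end{proof}

\textbf{Further consequences.} Every manifold in these deformation classes has a smooth Kuranishi space of dimension two (Theorem~\ref{thm:open}). Each contains a smooth divisor that a diffeomorphism carries to the quadric \(Q^5\subset\CP^6\). Nevertheless, almost every \(H_A\) is not the Hilbert square of any threefold (Remark~\ref{rem:not-square}).

\textbf{Scope.} The hypothesis \(\kappa>0\) enters the classification only in Lemma~\ref{lem:dominant}. We do not determine the deformation class when \(\kappa<0\), which includes the original multiplicities \((3,4)\). We obtain no new Chern classes on \(\CP^6\), and we do not settle the corresponding question for \(\CP^n\) with \(n\ne6\).

\section{Twisted Hilbert squares}\label{sec:family}
\subsection{The fibered six-spheres}
Fix coprime positive integers \(m_0\in3\Z\) and \(m_1\in4\Z\). By \cite[Theorem~1.1]{viaclovsky}, there is a complex threefold \(M\) diffeomorphic to \(S^6\) with a holomorphic map \(w:M\to\CP^1\) as follows. For these properties see \cite[Lemma~2.1 and \S2.1]{viaclovsky} and \cite[Propositions~2.6--2.8 and~3.1]{engel}.
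\begin{enumerate}
\item[(a)] Over \(U=\CP^1\setminus\{0,1,\infty\}\), the map \(w\) is a smooth family of complex two-tori. The first homology \(\Lambda\) of a fiber has a basis \(e_1,\dots,e_4\) in which the monodromies are
\[
 T_0=\begin{psmallmatrix}1&-1&0&2\\0&-1&-1&6\\0&1&0&0\\0&0&0&1\end{psmallmatrix},\quad
 T_1=\begin{psmallmatrix}1&0&1&-3\\0&0&1&0\\0&-1&0&6\\0&0&0&1\end{psmallmatrix},\quad
 T_\infty=\begin{psmallmatrix}1&0&0&1\\0&1&1&0\\0&0&1&0\\0&0&0&1\end{psmallmatrix}.
\]
Put \(\psi=e_4^*\). The Lie algebra of a fiber modulo \(\C e_1+\ker\psi\) is an elliptic curve.
\item[(b)] Near \(w=k\in\{0,1\}\), the threefold is a free quotient, by a cyclic group of order \(m_k\), of a smooth family of tori over the disk with coordinate \((w-k)^{1/m_k}\). The elliptic curves in (a) extend smoothly over that disk.
\item[(c)] Near \(w=\infty\) there is a base coordinate \(z\) such that \(M\) is a free \(\Z^2\)-quotient of an open set \(\{|z|<\epsilon\}\) in a smooth toric threefold, with \(z=x_1x_2x_3\) in the toric charts. The fiber \(z=0\) has connected singular locus. Nearby fibers are \((\C^*)^2/\Z^2\), and \(e_1,e_2\) generate \(\pi_1((\C^*)^2)\). In the basis \(e_1,e_2\) of the Lie algebra, the periods \(e_4,e_3\) are the columns of a matrix
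\begin{equation}\label{eq:cusp}
 Z(z)=\pm\frac{\log z}{2\pi i}\,I+(\text{a matrix holomorphic at }z=0).
\end{equation}
\end{enumerate}

Let \(\cB\) be \(\CP^1\) with orbifold points of orders \(m_0,m_1\) at \(0,1\). The Lie algebras of the tori form an orbifold bundle \(\cV\), which we extend over \(\infty\) by the frame \(e_1,e_2\). Lattice vectors are regarded as local sections of \(\cV\). In a toric chart, \(\ker dw\) is freely generated by \(x_1\partial_1-x_2\partial_2\) and \(x_2\partial_2-x_3\partial_3\), and \(dx_1\wedge dx_2\wedge dx_3=dz\wedge d\log x_2\wedge d\log x_3\). Therefore
\begin{equation}\label{eq:V}
 \ker dw=w^*\cV,\qquad
 0\to\cO\xrightarrow{\,e_1\,}\cV\to\lambda^{-1}\to0,\qquad
 K_M=w^*(K_\cB\otimes\lambda),
\end{equation}
where \(\lambda\) is the Hodge bundle of the elliptic curves. The modular discriminant is a section of \(\lambda^{12}\) whose only zero is a simple one at \(\infty\). Thus \(\deg\lambda=1/12\) and \(\deg(K_\cB\otimes\lambda)=\kappa\).

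A holomorphic three-form on \(S^6\) is exact, hence zero by Stokes' theorem. Serre duality on \(\cB\) then gives \(H^1(\cB,\lambda^{-1})=0\). The direct image of \(T\cB\) on \(\CP^1\) is the trivial bundle generated by \(w(w-1)\partial_w\), a field that does not vanish at \(\infty\). In particular \(H^1(\cB,T\cB)=0\).

\subsection{Three lemmas on families of tori}
We shall use the following form of Hartogs' theorem, and call it the \emph{extension principle}. Let a section of a holomorphic vector bundle on a manifold be holomorphic off a nowhere dense analytic set. If it extends across some point of each codimension-one component, then it extends everywhere. Indeed, its negative Laurent coefficients vanish along each such component by the identity theorem.

\begin{lemma}\label{lem:torsion}
Let \(p:Y\to V\) be a proper holomorphic map from a connected manifold onto a polydisk, which is a smooth family of tori outside a proper analytic subset \(S\subset V\). If \(\eta\in H^1(Y,\cO)\) vanishes on the fibers over a nonempty open subset of \(V\setminus S\), then \(\eta=0\).
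\end{lemma}
\begin{proof}
By the identity theorem, \(\eta\) vanishes on all fibers over \(V\setminus S\). For \(c\in\C\), the line bundle \(\exp(c\eta)\) is trivial on these fibers, so its coherent direct image has a nonzero global section. The divisor of this section misses the general fiber, and divisors on \(V\) are principal. Hence \(\exp(c\eta)\) is represented by a divisor supported in \(p^{-1}(S)\). Near a given fiber \(p^{-1}(x)\) there are only countably many such divisors. The kernel of the exponential map on \((R^1p_*\cO)_x\) is also countable, being the image of \(H^1(p^{-1}(x),\Z)\). So the germs of the classes \(c\eta\) form a countable set, and the germ of \(\eta\) is zero. Since \(V\) is Stein, \(\eta=0\).
\end{proof}

\begin{lemma}\label{lem:monodromy}
Put \(\overline\Lambda=\Lambda/\Z e_1\).
\begin{enumerate}
\item[(i)] The monodromy invariant covectors on \(\Lambda\) are the multiples of \(\psi\).
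\item[(ii)] An automorphism of \(\Lambda\) that preserves \(\psi\) and commutes with \(T_0,T_1\) preserves \(\Z e_1\) and acts trivially on \(\overline\Lambda\).
\item[(iii)] If \(\gamma\in\overline\Lambda\) has a finite monodromy orbit, then \(\psi(\gamma)=0\).
\end{enumerate}
\end{lemma}
\begin{proof}
The images of \(T_\infty-1\) and \(T_1-1\) contain \(e_1,e_2\) and \(e_2+e_3\). This gives (i). For \(k=0,1\), the matrix \(T_k\) has finite order and fixed lattice \(\Z e_1+\Z u_k\), where
\[
 u_0=e_4+2e_2+2e_3,\qquad u_1=e_4+3e_2+3e_3.
\]
An automorphism as in (ii) preserves both lattices and their intersection \(\Z e_1\). In \(\overline\Lambda\) it fixes \(u_0\) and \(u_1\), hence also \(u_1-u_0=e_2+e_3\) and \(T_1(e_2+e_3)=e_2-e_3\). This gives (ii). The sum of a finite orbit in \(\overline\Lambda\) is proportional to both \(u_0\) and \(u_1\), so it is zero. Applying \(\psi\) gives (iii).
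\end{proof}

For the fibers of his threefolds, the next statement is due to Alp\"oge \cite[Corollary~9.8]{alpoge}. We need it with an arbitrary shift of one period.

\begin{lemma}\label{lem:curves}
Fix \(c\in\C\). For small \(z\ne0\), let \(F_c(z)\) be the torus with periods \(\gamma+c\,\psi(\gamma)e_1\), \(\gamma\in\Lambda\). For all but countably many such \(z\), it contains no compact curve.
\end{lemma}
\begin{proof}
The shift adds \(c\) to \(Z_{11}\), so \eqref{eq:cusp} still holds. For small \(z\) the periods form a lattice, and \((e_1,e_4,e_2,e_3)\) is an oriented basis. The class of a curve is a nonzero integral alternating form \(\eta\) of type \((1,1)\) with \(\eta^2\ge0\). Type \((1,1)\) means that \(\eta\) vanishes on the kernel of the period map \(\Lambda\otimes\C\to\C^2\). With \(\eta_{jk}=\eta(e_j,e_k)\), this reads
\[
 \eta_{12}\det Z-\eta_{13}Z_{11}+\eta_{14}Z_{12}-\eta_{23}Z_{21}+\eta_{24}Z_{22}-\eta_{34}=0.
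\]
After discarding countably many \(z\), we may assume that this holds identically. The coefficients of \((\log z)^2\) and \(\log z\) give \(\eta_{12}=0\) and \(\eta_{13}=\eta_{24}\). The shifted periods are defined over all of \(U\), so the forms satisfying the identity make up a monodromy invariant space. Applying each known relation to \(T_1^*\eta\) gives in turn
\[
 \eta_{13}=\eta_{24}=0,\qquad \eta_{34}=0,\qquad \eta_{14}=-6\eta_{23}.
\]
Then \(\eta^2=-12\eta_{23}^2<0\), a contradiction.
\end{proof}

\subsection{The two-parameter family}\label{sub:twist}
We deform \(M\times M\) by writing it as the quotient of a holomorphic flow and varying the flow. This device goes back to Calabi--Eckmann \cite{ce} and Loeb--Nicolau \cite{ln}. Du, Guo, Kusakabe and Xie \cite{dgkx} use the related fact that Alp\"oge's parameter does not change the cover defined by \(\psi\).

The \(\C^*\)-bundle \(w^*(\C^2\setminus0)\) over \(M\) is topologically trivial. Its universal cover \(\widehat M\) is a holomorphic principal \(\C\)-bundle over \(M\), with generator \(\rho\) covering the Euler field. Local sections of \(\cV\) lift to vector fields on \(\widehat M\) that preserve the map to \(\C^2\setminus0\). They commute with one another and with \(\rho\). The time-one flow of \(\gamma\in\Lambda\) is \(\exp(2\pi i\,\ell(\gamma)\rho)\) for an invariant integral covector \(\ell\). If \(\ell\) were zero, Lemma~\ref{lem:torsion} and \(H^1(\CP^1,\cO)=0\) would make \(\widehat M\), and hence \(w^*\cO(1)\), holomorphically trivial. So \(\ell\) is a nonzero multiple of \(\psi\). Let \(v\) be the constant multiple of \(e_1\) for which \(2\pi i\,\ell(\gamma)v=\psi(\gamma)e_1\).

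On \(\widehat P=\widehat M\times\widehat M\) we have commuting complete fields \(\rho_1,\rho_2,v_1,v_2\) and the exchange \(\tau\). Put
\[
 A=\begin{pmatrix}a&b\\b&a\end{pmatrix},\qquad \rho_j^A=\rho_j+\sum_kA_{kj}v_k .
\]
Call \(A\) admissible if the \(\C^2\)-action generated by \(\rho_1^A,\rho_2^A\) is free and proper with compact quotient \(P_A\). This condition is open. Indeed, choose a smooth equivariant map \(\varphi:\widehat P\to\C^2\) for an admissible \(A\). Its derivatives along the flows of \(v_1,v_2\) descend to \(P_A\), so they are bounded. For a nearby matrix, \(\varphi\) has differential within \(1/2\) of the identity on every parametrized orbit, and maps it diffeomorphically onto \(\C^2\). The compact manifold \(\varphi^{-1}(0)\) is then a global slice. Let \(\cD\) be the component of the admissible set containing \(0\). The \(P_A\) form a holomorphic family over \(\cD\), with \(P_0=M\times M\).

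\textbf{The fibration.} The two projections descend to \(f=(w_1,w_2):P_A\to\CP^1\times\CP^1\). Over a bidisk \(V\), set a linear form on each copy of \(\C^2\) equal to \(1\). This cuts out a submanifold of \(\widehat P\) that covers \(f^{-1}(V)\) for every \(A\). Hence \(f\) is locally isomorphic to \(w\times w\), compatibly with the vertical fields. Put \(B=\cB\times\cB\) and \(\cW=\cV_1\oplus\cV_2\), where subscripts denote pullback from the factors. By \eqref{eq:V},
\begin{equation}\label{eq:KP}
 \ker df=f^*\cW,\qquad K_{P_A}=f^*(K_B\otimes\det\cW^*).
\end{equation}
In orbifold charts, the fibers with \(w_1,w_2\ne\infty\) are tori. By the choice of \(v\), the period of \((\gamma_1,\gamma_2)\in\Lambda\oplus\Lambda\) is
\begin{equation}\label{eq:periods}
 \Pi_A(\gamma_1,\gamma_2)=\bigl(\gamma_1+(a\psi_1+b\psi_2)e_1,\ \gamma_2+(b\psi_1+a\psi_2)e_1\bigr)\in\cW,
 \qquad \psi_j=\psi(\gamma_j).
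\end{equation}
The map \(\widehat P\to P_A\) has contractible fibers. Thus the homotopy type of the preimage of any subset of the base, and all monodromy, are independent of \(A\).

\textbf{The sixfolds.} The exchange \(\tau\) acts on the family. Its fixed locus \(D_A\subset P_A\) is a smooth deformation of the diagonal. Define
\[
 \widetilde P_A=\operatorname{Bl}_{D_A}P_A,\qquad H_A=\widetilde P_A/\langle\tau\rangle .
\]
These form holomorphic families, and \(H_0=M^{[2]}\). The branch divisor \(E_A\subset H_A\) is a \(\CP^2\)-bundle over \(D_A\), with normal bundle \(\cO(-2)\) on the fibers. The map \(f\) induces \(g:H_A\to\operatorname{Sym}^2\CP^1=\CP^2\). Its critical values form a quintic \(\Gamma\), consisting of the diagonal conic and its tangent lines at \(0,1,\infty\). The pullback of the conic is \(E_A\) plus twice an effective divisor.

The pullback of \(K_{H_A}\) to \(\widetilde P_A\) is the pullback of \(K_{P_A}\) plus the exceptional divisor. If \(m_0m_1\mid m\), then \(m\) is even, and \eqref{eq:KP} gives
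\begin{equation}\label{eq:KH}
 K_{H_A}^m=\cO\bigl(\tfrac m2E_A\bigr)\otimes g^*\cO(\kappa m),\qquad
 H^0(K_{H_A}^m)=H^0(K_{P_A}^m)^\tau=H^0(\CP^2,\cO(\kappa m)).
\end{equation}
This proves \eqref{eq:plurigenera}.

\textbf{The Kodaira--Spencer cocycle.} Cover \(P_A\) by small \(\tau\)-invariant open sets \(U_\alpha\). Over \(U_\alpha\), let \(\zeta_{1\alpha}\) be a branch on \(\widehat P\) of the logarithm of a linear form on the first copy of \(\C^2\), and put \(\zeta_{2\alpha}=\tau^*\zeta_{1\alpha}\). These are fiber coordinates for \(\widehat P\to P_A\). The cocycle \(\zeta_{j\alpha}-\zeta_{j\beta}\) is locally a function of \(w_j\). Its class \(\xi_j\in H^1(P_A,\cO)\) restricts on each torus to a fixed nonzero multiple of \(\psi_j\).

If \(A\) depends holomorphically on \(t\), then
\begin{equation}\label{eq:theta}
 \theta_\alpha=\partial_t+\sum_{j,k}A_{kj}'(t)\,\zeta_{j\alpha}v_k
\end{equation}
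commutes with the \(\rho_j^{A(t)}\) and with \(\tau\). It gives a local lift of \(\partial_t\) to the family \(P_{A(t)}\), and one to the family \(H_{A(t)}\) that preserves \(g\) and the branch divisor. The Kodaira--Spencer class of \(P_{A(t)}\) is therefore \(\sum A'_{kj}\xi_jv_k\).

\begin{remark}\label{rem:not-square}
If \(\kappa>0\), each line \(a+b=\mathrm{const}\) contains at most countably many \(A\) for which \(H_A\) is a Hilbert square. Suppose \(H_A\cong N^{[2]}\). The exceptional divisor of \(N^{[2]}\) is covered by curves of negative canonical degree, so it equals \(E_A\) by \eqref{eq:KH}. Its two \(\CP^2\)-fibrations agree by the proof of \cite[Theorem~3.1]{lxx}, so \(N\cong D_A\). Now \(D_A\) is the quotient of \(\widehat M\) by the flow of \(\rho+(a+b)v\), and depends only on \(a+b\). On the other hand, each biholomorphism class contains only countably many \(H_A\). Indeed, \(g\) is the pluricanonical map, \(\Gamma\) has finitely many projective automorphisms, and the marked periods of one fiber determine \(A\).
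\end{remark}

\section{Small deformations}\label{sec:open}
\begin{theorem}\label{thm:open}
For every \(A\in\cD\), the Kodaira--Spencer map \(T_A\cD\to H^1(H_A,TH_A)\) is bijective. Hence every small deformation of \(H_A\) is induced from the family over \(\cD\).
\end{theorem}
\begin{proof}
The second assertion follows from the first by the completeness theorem \cite{ks}. We drop the subscript \(A\).

\textbf{Passing to \(P\).} The normal bundle of \(E\) has no cohomology on the fibers \(\CP^2\). Thus
\[
 H^1(H,TH)=H^1(H,TH(-\log E))=H^1(\widetilde P,T\widetilde P)^\tau .
\]
The direct image of \(T\widetilde P\) on \(P\) is the kernel of \(TP\to N_D\), and the higher direct images vanish. Since \(\tau\) acts on \(N_D\) by \(-1\), we get \(H^1(H,TH)=H^1(P,TP)^\tau\), compatibly with \eqref{eq:theta}. It suffices to show that the four classes \(\xi_jv_k\) form a basis of \(H^1(P,TP)\).

Write \(TB=\Theta_1\oplus\Theta_2\). For \(L=\cO,\lambda_j^{-1},\Theta_j\), the K\"unneth formula gives \(H^1(B,L)=0\). By Leray and Lemma~\ref{lem:torsion}, a class in \(H^1(P,f^*L)\) is then zero if it vanishes on an open set of smooth fibers. Let \(V\) be a small bidisk about \((\infty,\infty)\). The covectors \(e_3^*,e_4^*\) of the two factors extend to integral classes on \(f^{-1}(V)\), by (c). Represent them by closed forms, with \((0,1)\)-parts \(\epsilon_1,\dots,\epsilon_4\). These give a basis of \(H^1(F,\cO)\) for each smooth fiber \(F\) over \(V\).

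\textbf{Every deformation is vertical.} Let \(C_j\) be the singular locus of \(w_j^{-1}(\infty)\). It is compact and connected. Since the partial derivatives of \(x_1x_2x_3\) generate the ideal of the three axes, there is an exact sequence
\begin{equation}\label{eq:tangent}
 0\to f^*\cW\to TP\to\bigoplus_j\mathcal I_{C_j}\otimes f^*\Theta_j\to0 .
\end{equation}
The field \(w_j(w_j-1)\partial_{w_j}\) spans \(H^0(P,f^*\Theta_j)\) and does not vanish on \(C_j\). Hence \(\mathcal I_{C_j}\otimes f^*\Theta_j\) has no sections, and its first cohomology injects into \(H^1(P,f^*\Theta_j)\).

Let \(k_j\in H^1(F,TF)\) be the Kodaira--Spencer class of the tori in the direction of \(z_j\). It is given by \(Z'(z_j)\), which is invertible by \eqref{eq:cusp}. Thus \(k_j=\eta_j\otimes e_1+\eta_j'\otimes e_2\), with \(e_1,e_2\) in \(\cV_j\) and with \(\eta_j,\eta_j'\in H^1(F,\cO)\) independent. It follows that the connecting maps
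\begin{equation}\label{eq:stable}
 H^0(F,N_F)\to H^1(F,TF),\qquad H^1(F,N_F)\to H^2(F,TF),
\end{equation}
both given by \((c_1,c_2)\mapsto c_1\wedge k_1+c_2\wedge k_2\), are injective. So a class in \(H^1(P,TP)\) has zero image in \(H^1(F,N_F)\) for all these \(F\), and hence zero image in \(H^1(P,f^*\Theta_j)\). By \eqref{eq:tangent}, \(H^1(P,TP)=H^1(P,f^*\cW)\).

\textbf{The vertical classes.} By \eqref{eq:V}, it remains to prove that \(H^1(P,f^*\lambda_j^{-1})=0\) and that \(\xi_1,\xi_2\) form a basis of \(H^1(P,\cO)\). For a torus fiber, \(H^1(F,\cO)=\Hom(\Lambda\oplus\Lambda,\C)/\cW^*\). The periods of \(\ker\psi\oplus\ker\psi\) do not depend on \(A\). Restriction to this sublattice, and Serre duality on the elliptic curves, give an exact sequence
\begin{equation}\label{eq:R1}
 0\to\cO\xi_1\oplus\cO\xi_2\to R^1f_*\cO\to\lambda_1^{-1}\oplus\lambda_2^{-1}\to0
 \qquad\text{on }\{w_1,w_2\ne\infty\}\subset B .
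\end{equation}
Over \(V\), the two classes \(e_4^*\) span the left term. The two classes \(e_3^*\) map to frames of the \(\lambda_j^{-1}\) that extend as frames over all of \(V\).

We claim that a \(\bar\partial\)-closed \((0,1)\)-form \(\eta\) on \(f^{-1}(V)\) has coefficients in the basis \(\epsilon_k\) that are holomorphic on all of \(V\). Let \(\Omega\) be the generator of \(K_P\) given by \eqref{eq:KP}, by \(dz_1\wedge dz_2\), and by the frames \(e_1,e_2\). Integration along the fibers gives
\[
 f_*(\Omega\wedge\epsilon_1\wedge\dots\wedge\epsilon_4)=\pm\,dz_1\wedge dz_2 .
\]
Replacing \(\epsilon_k\) by \(\eta\) multiplies this by the \(k\)-th coefficient. The result is a \(\bar\partial\)-closed current of type \((2,0)\), hence a holomorphic form. This proves the claim.

Now let \(\eta\in H^1(P,f^*L)\), where \(L=\cO\) or \(\lambda_j^{-1}\). Its image under \eqref{eq:R1} is a section of \(L\otimes(\lambda_1^{-1}\oplus\lambda_2^{-1})\). It extends over \(B\) by the claim and the extension principle, so it vanishes for degree reasons. Then \(\eta=c_1\xi_1+c_2\xi_2\) on the torus fibers, and the \(c_j\) extend in the same way to sections of \(L\). They are constant if \(L=\cO\), and zero otherwise.
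\end{proof}

\section{Limits of twisted Hilbert squares}\label{sec:closed}
\begin{theorem}\label{thm:closed}
Assume \(\kappa>0\). Let \(\pi:\cX\to\Delta\) be a proper holomorphic submersion onto a disk, with fibers \(X_t\). If \(X_{t_n}\cong H_{A_n}\) for a sequence \(t_n\to0\), then \(X_0\cong H_A\) for some \(A\in\cD\).
\end{theorem}

The proof has four steps. We first extend \(g\) to a meromorphic map that is dominant on \(X_0\) (Subsection~\ref{sub:dominant}). The monodromy then shows that it is holomorphic (Subsection~\ref{sub:holomorphic}). Next we extend the classes \(\xi_j\) to the double cover of \(\cX\), which is not yet known to be smooth (Subsection~\ref{sub:log}). Finally we extend the fields \eqref{eq:theta} and integrate them (Subsection~\ref{sub:integrate}).

We may assume \(t_n\ne0\). By Theorem~\ref{thm:open}, the family is induced from \((H_A)\) over a small disk about each \(t_n\). We call these the \emph{reference disks}. We shrink \(\Delta\) and pass to subsequences freely. If a space is proper over \(\Delta\), an analytic subset that misses the fibers over a reference disk lies over \(0\) after shrinking.

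\subsection{The pluricanonical map}\label{sub:dominant}
We use the integrals of pluricanonical forms studied by Narasimhan--Simha \cite{ns} and Chi--Yau \cite{cy}.

\begin{lemma}\label{lem:dominant}
There is a meromorphic map \(g:\cX\dashrightarrow\CP^2\) that is holomorphic over \(\Delta^*=\Delta\setminus\{0\}\), agrees with the map of Subsection~\ref{sub:twist} over the reference disks, and is dominant on \(X_0\).
\end{lemma}
\begin{proof}
Take \(m=m_0m_1\). A polynomial \(p\) of degree \(\kappa m\) gives a form \(\omega_p\in H^0(K_{H_A}^m)\) by \eqref{eq:KH}. With the Fubini--Study norm,
\[
 g_*|\omega_p|^{2/m}=\|p\|^{2/m}\mu_A
\]
for a finite positive measure \(\mu_A\) on \(\CP^2\). Its density is a fixed function times the covolume of the lattice \eqref{eq:periods}. That covolume is a determinant of constant sign on \(\cD\), so it is a polynomial of bounded degree in \(A,\bar A\). Hence the \(\mu_A\) span a finite-dimensional subspace of \(L^1\). We may therefore assume that the probability measures \(\mu_n\) proportional to \(\mu_{A_n}\) converge in \(L^1\), with limit \(\mu\).

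Choose a frame \(\omega_0,\dots,\omega_r\) of \(\pi_*K_{\cX/\Delta}^m\). It restricts to independent sections on \(X_0\), and to a basis on \(X_t\) for small \(t\ne0\). After a common rescaling, the corresponding polynomials \(p_{kn}\) satisfy
\[
 \int_{X_{t_n}}\Bigl|\sum c_k\omega_k\Bigr|^{2/m}=\int_{\CP^2}\Bigl\|\sum c_kp_{kn}\Bigr\|^{2/m}d\mu_n .
\]
For unit vectors \(c\), the left side is bounded above and away from zero, uniformly in \(n\). The same holds for \(\int\|p\|^{2/m}d\mu_n\) as \(p\) runs over a unit sphere of polynomials. So we may assume that the bases \((p_{kn})_k\) converge to a basis \((p_k)\).

The image of \(\cX\) in \(\CP^r\times\Delta\) under \(([\omega_0:\dots:\omega_r],\pi)\) is flat over \(\Delta\). Its central fiber is the limit of the fibers at \(t_n\), namely the Veronese surface given by \((p_k)\). Hence the image is isomorphic to \(\CP^2\times\Delta\). This defines a meromorphic map \(g\), holomorphic over \(\Delta^*\). On \(X_{t_n}\) it differs from the required map by a projective transformation, and we can arrange that these tend to the identity.

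The critical values of \(g\) on the fibers over \(\Delta^*\) form a family of quintics. It extends holomorphically over \(0\), as one sees by resolving the graph. It lies in the \(PGL_3\)-orbit of \(\Gamma\) over the reference disks and at \(0\), hence over a neighborhood of \(0\). The stabilizer of \(\Gamma\) is finite. Composing with a holomorphic map \(\Delta\to PGL_3\), equal to the identity at \(0\), makes the quintic constant. Then \(g\) is the required map over the reference disks for large \(n\).

The densities \(\nu_t=(\sum|\omega_k|^2)^{1/m}\) on \(X_t\) vary continuously and vanish where \(g\) is undefined. Thus \(g_*\nu_0\) is the weak limit of the \(g_*\nu_{t_n}\), which is \((\sum\|p_k\|^2)^{1/m}\mu\). This measure is nonzero and absolutely continuous, so \(g(X_0)\) lies in no curve.
\end{proof}

\subsection{The fibration extends}\label{sub:holomorphic}
By Lemma~\ref{lem:dominant}, the pullback of the conic contains no fiber of \(\pi\) after shrinking. It equals \(\cE\) plus twice a divisor, where \(\cE\) is a prime divisor restricting to \(E_A\) over the reference disks. Let \(q:\cY\to\cX\) be the normal double cover induced by \(\CP^1\times\CP^1\to\CP^2\), with involution \(\tau\). Locally it is obtained by taking a square root of an equation of \(\cE\), so \(q_*\cO_\cY\) is locally free. It carries meromorphic functions \(w_1,w_2\), nonconstant on every component of the central fiber \(Y_0\). We may assume that \(\cE\) is smooth over \(\Delta^*\). Then the part \(\cY^*\) over \(\Delta^*\) is a smooth family with fibers diffeomorphic to \(\widetilde P_0\).

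We recall the negativity lemma \cite[Lemma~3.39]{km}. Let \(\sigma\) be a projective modification of a normal space, and let \(G\) be an exceptional divisor with nonnegative degree on all contracted curves. Then \(G\le0\), and each fiber of \(\sigma\) is either contained in the support of \(G\) or disjoint from it. The proof, by cutting down to surfaces, is local on the target and applies to analytic spaces.

\begin{lemma}\label{lem:holomorphic}
The maps \(w_1,w_2:\cY\to\CP^1\) and \(g:\cX\to\CP^2\) are holomorphic. The bundle \(w_1^*\cO(1)\) is topologically trivial on every projective resolution of \(\cY\) that is an isomorphism over \(\Delta^*\).
\end{lemma}
\begin{proof}
Choose such a resolution \(\sigma:\cY'\to\cY\) on which \(w_1\) is holomorphic and the central fiber \(\sum b_kG_k\) has simple normal crossings. Let \(G_0\) be the strict transform of a component of \(Y_0\), so \(b_0=1\). The fibers of \(\cY^*\) are simply connected, and \(w_1^*\cO(1)\) is topologically trivial on them. By the Wang sequence it has a continuous nowhere vanishing section \(s\) on \(\cY^*\). Let \(n_k\) be the winding number of \(s\) around \(G_k\). Multiplying by a power of \(t\), we arrange \(n_0=0\). Then
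\[
 c_1(w_1^*\cO(1))=[G]\in H^2(\cY',\Z),\qquad G=\sum n_kG_k .
\]

\textbf{If \(w_1\) is nonconstant on \(G_k\), then \(n_k=0\).} After shrinking, \((w_1,t)\) is a proper submersion over \(U\times\Delta^*\). Its fiber has fundamental group \(\Lambda\), with the monodromy of (a). The fundamental group \(\Gamma_1\) of the total space is thus an extension
\[
 1\to\Lambda\to\Gamma_1\to\pi_1(U)\times\Z\to1 .
\]
Comparing \(s\) with a trivialization of \(\cO(1)\) on \(\C\) defines a homomorphism \(L:\Gamma_1\to\Z\) that restricts to \(\pm\ell\) on \(\Lambda\). In particular, \(\Gamma_1\) preserves \(\psi\). By Lemma~\ref{lem:monodromy}(ii), the subgroup \(\Z e_1\) is normal, and the factor \(\Z\) acts trivially on \(\overline\Lambda\).

Let \(\gamma_k\in\Gamma_1\) be a meridian of \(G_k\). It maps to \((1,b_k)\), and \(L(\gamma_k)=n_k\). Remove from \(G_k\) the other components and the preimages of \(0,1,\infty\). The fundamental group of the remaining open set has image of finite index in \(\pi_1(U)\), because \(w_1\) is generically a fibration on it, with finitely many components in each fiber. The meridian is central in the fundamental group of the normal circle bundle over this open set. It also acts trivially on \(\overline\Lambda\). Hence \(\gamma_k\) has a centralizer of finite index in \(\Gamma_1/\Z e_1\). The same is true of \(\gamma_0\), and therefore of \(\gamma=\gamma_k\gamma_0^{-b_k}\in\Lambda\). Lemma~\ref{lem:monodromy}(iii) gives \(\psi(\gamma)=0\). So \(n_k=L(\gamma)=0\).

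\textbf{Conclusion.} It follows that \(G\) is exceptional. It has nonnegative degree on all contracted curves. Suppose \(w_1\) were nonconstant on a contracted curve. Then \(G\) would have positive degree on it, and the negativity lemma would place the curve in some \(G_k\) with \(n_k\ne0\). This contradicts the preceding paragraph. Thus \(w_1\) is constant on the fibers of \(\sigma\) and descends to \(\cY\). So \(w_2=\tau^*w_1\) and \(g\) are holomorphic too. On any resolution as in the statement, \(s\) now defines an exceptional divisor \(G\) of degree zero on all contracted curves. By the negativity lemma, \(G=0\).
\end{proof}

\textbf{The periods.} By Sard's theorem there is a curve \(C\supset\Gamma\) such that \((g,\pi)\) is a submersion over the complement of \((\Gamma\times\Delta)\cup(C\times\{0\})\). Let \(\cX^\circ\) be the preimage of this complement. Its fibers are tori, since every deformation of a complex torus is a complex torus \cite[Theorem~2.1]{catanese}. Their first homology is the local system of Subsection~\ref{sub:twist}, because \(C\times\{0\}\) has codimension two.

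Fix a reference disk, and an isomorphism over it with a family \(H_{A(t)}\). Consider the tori over one point of \(\CP^2\setminus C\) close to the image of \((\infty,\infty)\). Normalize their period matrix by the vectors \(e_1,e_2\) of the two factors. It is meromorphic in \(t\in\Delta\), so \eqref{eq:periods} continues \(a(t)\) and \(b(t)\) meromorphically. At a pole of \(a\pm b\), the nonzero real class \(\psi_1\pm\psi_2\) would be a limit of classes of holomorphic one-forms. This is impossible on a torus. Hence \(A(t)\) is holomorphic on \(\Delta\). By the identity theorem, all tori of \(\cX^\circ\) have periods \(\Pi_{A(t)}\), and their Lie algebras are identified with \(\cW\).

Every divisor in \(\cX\setminus\cX^\circ\) maps onto \(\Delta\). By the extension principle, a holomorphic tensor on \(\cX^\circ\) extends to \(\cX\) once it extends over the reference disk. This applies to the homomorphism
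\begin{equation}\label{eq:Phi}
 \Phi:q_*\cO_\cY\to T_{\cX/\Delta},\qquad \Phi(c)=c\,v_1+(\tau^*c)\,v_2 .
\end{equation}
Indeed, on \(\widetilde P_A\) the field \(v_1+v_2\) is holomorphic, and \(v_1-v_2\) has at most a simple pole along the exceptional divisor, where \(c-\tau^*c\) vanishes. By the identity theorem, the fields \(\Phi(c)\) preserve \(g\) and \(\cE\).

\subsection{The singularities of the double cover}\label{sub:log}
\begin{lemma}\label{lem:contracted}
The map \(g\) contracts no divisor of \(X_0\) to a point.
\end{lemma}
\begin{proof}
Suppose it contracts a prime divisor \(S\). Take a line in a fiber of \(E_{A_n}\to D_{A_n}\), lying over a fixed point of the conic other than \(g(S)\). For large \(n\), a smooth trivialization of \(\pi\) carries it to a cycle in \(X_0\) disjoint from \(S\). This cycle generates \(H_2(X_0,\Z)\), so \(S\) is homologous to zero. So is the pullback \(S'\) of a line in \(\CP^2\), since its cube vanishes in the cohomology of \(\CP^6\).

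A divisor homologous to zero on the simply connected manifold \(X_0\) has a linking class in the first integral cohomology of its complement. The value of this class on the meridian of a prime divisor is the coefficient of that divisor. Choose a curve \(C'\supset C\) containing \(g(S)\) and \(g(S')\). On a torus over \(\CP^2\setminus C'\), the linking classes of \(S\) and \(S'\) are monodromy invariant. By Lemma~\ref{lem:monodromy}(i), both are multiples of \(\psi_1+\psi_2\). Hence some nontrivial combination \(nS+n'S'\) has a linking class that is pulled back from \(H^1(\CP^2\setminus C',\Z)\). Every class in this group is the winding class of a rational function \(R\) with divisor supported in \(C'\). Evaluating on meridians gives \(nS+n'S'=g^*\operatorname{div}R\). So \(nS\) is the pullback of a divisor of degree \(-n'\). As \(g(S)\) is a point, \(n=n'=0\), a contradiction.
\end{proof}

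\begin{lemma}\label{lem:log}
The bundle \(w_1^*\cO(1)\) is topologically trivial on \(\cY\).
\end{lemma}
\begin{proof}
Let \(\sigma:\cY'\to\cY\) be a projective resolution that is an isomorphism over the smooth locus. By Lemma~\ref{lem:holomorphic}, \(w_1^*\cO(1)=\exp\xi\) for some \(\xi\in H^1(\cY',\cO)\). Let \(\Sigma\) be the support of the image of \(\xi\) in \(R^1\sigma_*\cO\). It is an analytic subset of the singular locus of \(\cY\). So it lies in \(Y_0\), over the diagonal \(w_1=w_2\).

The torus with periods \(\Pi_{A(0)}\) at a point of the diagonal near \((\infty,\infty)\) is isogenous to \(F_{a(0)+b(0)}(z)\times F_{a(0)-b(0)}(z)\). By Lemma~\ref{lem:curves}, we can choose such a point \(x\) whose torus \(F\) contains no curve. We can also assume that a small symmetric bidisk \(V\) about \(x\) meets the preimage of \(C\) only in the diagonal. We show that \(\Sigma\) has no point over \(x\).

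Let \(Y\subset\cY'\) be the preimage of \(V\). We claim that restriction to a reference fiber gives
\begin{equation}\label{eq:H1}
 H^1(Y,\Z)=\Hom(\Lambda\oplus\Lambda,\Z).
\end{equation}
The right side is the first cohomology of the part of \(Y\) in the reference fiber. The part \(Y^\circ\) of \(Y\) off the diagonal is a torus bundle, and retracts onto its reference fiber. So restriction is injective, and each class on the right extends to \(Y^\circ\). Its values on meridians define a divisor in \(Y\setminus Y^\circ\) whose class in \(H^2(Y,\Z)\) is zero. A component of \(Y\setminus Y^\circ\) that is not \(\sigma\)-exceptional maps onto the product of \(\Delta\) with the diagonal of \(V\), because the divisors of \(\cY\) over the diagonal are dominant there. It therefore meets the reference fibers and has coefficient zero. The other coefficients vanish by the negativity lemma. Thus the class extends to \(Y\), proving \eqref{eq:H1}.

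Through \eqref{eq:H1}, the four rows of \(\Pi_{A(t)}\) define classes in \(H^1(Y,\cO)\). They vanish on the smooth fibers of \(Y\to V\times\Delta\), so they vanish by Lemma~\ref{lem:torsion}. Hence the universal cover of \(Y\) has a holomorphic map to \(\C^4\) with periods \(\Pi_{A(t)}\). For \(y\in Y_0\) over \(x\), we obtain a holomorphic map \(\sigma^{-1}(y)\to F\) that induces the restriction of the classes \eqref{eq:H1}. It is constant, since \(\sigma^{-1}(y)\) is connected and projective. So all these classes vanish on \(\sigma^{-1}(y)\), and on a neighborhood of it. The bundle \(w_1^*\cO(1)\) is trivial on \(Y\), so \(\xi|_Y\) comes from \(H^1(Y,2\pi i\Z)\). Therefore \(y\notin\Sigma\).

It follows that \(\Sigma\) lies over finitely many points of the diagonal. By Lemma~\ref{lem:contracted}, \(q(\Sigma)\) has codimension at least three in \(\cX\). Off this set, \(\xi\) descends to a class in \(H^1(q_*\cO_\cY)\). By Scheja's theorem \cite{scheja}, removing an analytic set of codimension at least three from a manifold does not change the first cohomology of a locally free sheaf. So \(\xi\) extends to \(H^1(\cY,\cO)\). Since \(\cY\) is normal, its exponential is \(w_1^*\cO(1)\).
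\end{proof}

\subsection{Integrating the Kodaira--Spencer class}\label{sub:integrate}
\begin{lemma}\label{lem:fields}
For every \(t\in\Delta\), the holomorphic vector fields on \(X_t\) are the multiples of \(v_1+v_2\).
\end{lemma}
\begin{proof}
Let \(u\) be such a field. The first map in \eqref{eq:stable} depends only on the periods, and its injectivity shows that \(u\) is tangent to the fibers of \(g\). So off \(C\) it is a \(\tau\)-invariant section of \(\cW\). Since \(H^0(B,\cW)\) is spanned by \(v_1,v_2\), it suffices to extend this section over the general point of each curve.

By \eqref{eq:KP}, contraction maps \(f^*(\cW^*\otimes K_B)=f^*\Lambda^3\cW\otimes K_{P_A}\) to \(\Omega^3_{P_A}\). So an invariant section \(\beta\) of \(\cW^*\otimes K_B\otimes\cO(d,d)\) gives a holomorphic three-form on \(H_A\) with values in \(g^*\cO(d)\). The same formula defines a relative three-form on \(\cX^\circ\), and it extends to \(\cX\). Its contraction with \(u\) is the pullback of the twisted two-form \(\langle\beta,u\rangle\) on \(\CP^2\setminus C\). A two-form whose pullback to \(X_t\) is holomorphic is itself holomorphic. Indeed, over the general point of a curve there is a surface germ in \(X_t\) on which \(g\) has the form \((x,y)\mapsto(x^n,y)\), and one compares Laurent series. Taking \(d\) large, we conclude that \(\langle\beta,u\rangle\) is holomorphic for every invariant local section \(\beta\) of \(\cW^*\otimes K_B\).

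Near the general point of a curve, a chart of \(B\) is a cyclic cover \((x,y)\mapsto(x^n,y)\) of an open set in \(\CP^2\). Let \(\beta\) be any local section on this chart. If \(\langle\beta,u\rangle\) had a term in \(x^{-k}dx\wedge dy\) with \(k\ge1\), then the average of \(x^{k-1}\beta\) would pair with \(u\) to a form with a term in \(x^{-1}dx\wedge dy\). Hence \(u\) is holomorphic on \(B\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:log}, the bundle \(w_1^*(\C^2\setminus0)\) is covered by a principal \(\C\)-bundle \(\widehat\cY_1\to\cY\). Put \(\widehat\cY_2=\tau^*\widehat\cY_1\). Over the sets \(U_\alpha\) of a fine cover of \(\cX\), choose logarithmic fiber coordinates \(\zeta_{1\alpha}\) and \(\zeta_{2\alpha}=\tau^*\zeta_{1\alpha}\) as in Subsection~\ref{sub:twist}. The cocycle
\begin{equation}\label{eq:cocycle}
 \sum_{j,k}A_{kj}'(\zeta_{j\alpha}-\zeta_{j\beta})v_k
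 =\Phi\bigl(a'(\zeta_{1\alpha}-\zeta_{1\beta})+b'(\zeta_{2\alpha}-\zeta_{2\beta})\bigr)
\end{equation}
is holomorphic on \(\cX\) by \eqref{eq:Phi}. Over the reference disk it represents the Kodaira--Spencer class. By Lemma~\ref{lem:fields}, every vector field on a fiber extends to a section of \(T_{\cX/\Delta}\), so \(R^1\pi_*T_{\cX/\Delta}\) is torsion-free. Hence \eqref{eq:cocycle} represents the Kodaira--Spencer class over all of \(\Delta\). It equals \(\theta_\alpha-\theta_\beta\) for holomorphic lifts \(\theta_\alpha\) of \(\partial_t\).

Over the reference disk these lifts differ from \eqref{eq:theta} by a single field \(c(t)(v_1+v_2)\). The expressions \(dg(\theta_\alpha)\) patch together on \(\cX\), and the normal components of the \(\theta_\alpha\) patch together on \(\cE\). Both vanish over the reference disk, hence everywhere. So the flows of the \(\theta_\alpha\) preserve \(g\) and \(\cE\). It follows that \(\cE\) and \(\cY\) are smooth over \(\Delta\).

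We shall twice integrate a field on a principal \(\C^k\)-bundle that has the local form \(\theta-\sum\zeta_ju_j\). Here \(\theta\) and \(u_j\) are fields on the base, lifted so as to annihilate the fiber coordinates \(\zeta_j\). If \(\varphi\) is a smooth equivariant map to \(\C^k\), its derivative along such a field is \(O(1+|\varphi|)\) over compact sets. By Gronwall's inequality, a trajectory exists as long as its projection stays in a compact set.

\textbf{Contracting the divisor.} Identify \(\cE\) with the ramification divisor in \(\cY\). Let \(\cE_V\) be its part over the open set \(V\subset\CP^1\) where a given linear form is nonzero. Use that form for all the \(\zeta_{1\alpha}\), and change the \(\theta_\alpha\) accordingly. Near \(\cE_V\), the differences \(\zeta_{j\alpha}-\zeta_{j\beta}\) are then locally constant and independent of \(j\). So the fields
\[
 \theta_\alpha-(a'+b')\,\zeta_{1\alpha}(v_1+v_2)
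\]
patch together on the restriction of \(\widehat\cY_1\) to \(\cE_V\). Their flow preserves \(g\), so it identifies this restriction with the product of \(\Delta\) and its reference fiber. That fiber is a \(\CP^2\)-bundle. By the identity theorem, the principal \(\C\)-action permutes the resulting projective planes. It acts properly, and hence freely, on the space of them. The planes do not depend on \(V\), again by the identity theorem. Thus \(\cE\) is a \(\CP^2\)-bundle over a smooth family of threefolds.

The normal bundle of \(\cE\) in \(\cY\) has degree \(-1\) on the planes. By the Fujiki--Nakano criterion \cite{fn}, \(\cY\) is the blow-up of a smooth family \(\cP\to\Delta\) along that family of threefolds. The center is the fixed locus of \(\tau\).

\textbf{Identifying the fibers.} The fiber product of \(\widehat\cY_1\) and \(\widehat\cY_2\) descends to a principal \(\C^2\)-bundle \(\widehat\cP\to\cP\), with generators \(r_1,r_2\). The fields \(v_1,v_2\) and
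\[
 \widehat\theta=\theta_\alpha-\sum_{j,k}A_{kj}'\zeta_{j\alpha}v_k
\]
are well defined on \(\widehat\cP\) away from the center, and extend across it by Hartogs' theorem. Over the reference disk, \(\widehat\cP\) is the trivial family with fiber \(\widehat P\), with \(r_j=\rho_j^{A(t)}\) and \(\widehat\theta=\partial_t+c(t)(v_1+v_2)\). By the identity theorem, \(\widehat\theta\) commutes everywhere with \(\tau\), with \(v_1,v_2\), and with \(r_j-\sum_kA_{kj}(t)v_k\).

The flow of \(\widehat\theta\) therefore identifies every fiber of \(\widehat\cP\to\Delta\) with \(\widehat P\), respecting \(\tau\) and carrying \(r_j\) to \(\rho_j^{A(t)}\). So \(A(t)\) is admissible for all \(t\in\Delta\), and it lies in \(\cD\) by connectedness. The central fiber of \(\cP\) is equivariantly isomorphic to \(P_{A(0)}\). Blowing up the fixed locus and dividing by \(\tau\) gives \(X_0\cong H_{A(0)}\).
\end{proof}

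\end{document}
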